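\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[authoryear,square]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.\;}}
\DeclareMathOperator{\trunc}{T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppad}{\textup{PPAD}\xspace}
\newcommand{\fixp}{\textup{FIXP}\xspace}
\newcommand{\pcircuit}{\textup{\textsc{Pure-Circuit}}\xspace}
\newcommand{\epsfpa}{\textup{\textsc{$\eps$-BNE-FPA}}\xspace}
\newcommand{\exactfpa}{\textup{\textsc{exact-BNE-FPA}}\xspace}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{inftheorem}{Informal Theorem}

\title{On the Complexity of First-Price Auctions:\\ A Proof with a Single Two-Bidder Gadget}
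\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Filos-Ratsikas, Giannakopoulos, Hollender, Lazos and Po\c{c}as on first-price auctions with continuous subjective priors and discrete bids: finding a pure $\eps$-Bayes-Nash equilibrium is PPAD-complete for a constant $\eps$, and finding an exact one is FIXP-complete. We give a short proof of both statements, including membership. One gadget with two bidders yields both hardness results. It needs only four bids and works for $\eps=1/1000$.
\end{abstract}

\section{Introduction}

A bidder in a first-price auction must trade the chance of winning against the price she pays, and the right trade depends on what she believes about her competitors. With continuous values and finitely many bids, the resulting Bayesian game has a pure equilibrium \citep{Athey}. \citet{FGHLP} determined how hard it is to find one when the beliefs are \emph{subjective}, that is, when two bidders may disagree about the value distribution of a third.

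\begin{inftheorem}[\citealp{FGHLP}]
In first-price auctions with continuous subjective priors and discrete bids, finding a pure $\eps$-Bayes-Nash equilibrium is \ppad-complete for some constant $\eps>0$, and finding an exact one is \fixp-complete.
\end{inftheorem}

In this paper we give a simpler proof of this theorem. The formal statements are Theorems~\ref{thm:ppad} and~\ref{thm:fixp}.

\subsection{Discussion and Further Results}

The original hardness proof allots ten bidders to each gate of a generalized circuit and analyzes five gadgets. These compute correctly only on suitably ``valid'' input strategies, so a projection gadget has to restore validity after each gate. Three further reductions between circuit problems then show that the available gates suffice. Our proof replaces all of this as follows.

\paragraph{One Gadget} We simulate only one kind of constraint,
\[
z_i=\varphi_i(z_j)\cdot\psi_i(z_k),
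\]
where $\varphi_i$ and $\psi_i$ are non-increasing truncated affine functions. Scale the bids to be $0,1,2,3$. A first bidder, the \emph{multiplier}, wins with bid $2$ with a probability $h$ that is affine in the product $\varphi_i\psi_i$. She moves from bid $2$ to bid $3$ at a value $a$. A second bidder, the \emph{inverter}, competes only with the multiplier, and moves from bid $1$ to bid $2$ at a value $s$. Their indifference conditions read
\[
(a-2)(1-h)=1\qquad\text{and}\qquad(a-2)(s-2)=1.
\]
Hence $s=3-h$, and $s$ encodes the product.

\paragraph{No Validity Conditions} An inverter believes that, with constant probability, nobody else can afford a positive bid. This pins down which bids she uses \emph{whatever the others do}, and that in turn pins down the bids of the multipliers. So there are no invalid strategies to repair, and the auction needs only one error estimate.

\paragraph{Membership} We describe strategies by thresholds that need not be ordered. The Brouwer map then acts on a box, and a single estimate gives existence, \ppad-membership and \fixp-membership.

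\paragraph{Strength of the Result} Our hard instances obey all the restrictions of the original ones: piecewise constant densities, constant $\eps$, and bids $\{0,1/5,2/5,3/5,4/5\}$. The bid $4/5$ may also be dropped, and we can take $\eps=1/1000$, where the original proof has an unspecified $\eps\le10^{-5}$. Besides Brouwer's theorem, we rely only on the general facts about \ppad and \fixp stated in Theorems~\ref{thm:EY} and~\ref{thm:pure}, neither of which concerns auctions.

\subsection{Related Work}

The closest work is that of \citet{FGHLP}, and several of our ingredients come from it. These are the use of low-value beliefs to hide bidders from each other, the product term created by a three-way tie, and the decreasing dependence of a jump point on a higher jump point of a competitor. Indeed, our gadget descends from the first two auxiliary bidders of their $G_\phi$ gadget. Our contribution is to choose priors under which these two bidders work unconditionally, and to show that they suffice on their own. We also borrow from that paper the idea of computing a reciprocal with a cycle, and the utility comparison that drives the Brouwer map. The representation by jump points goes back to \citet{Athey}.

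\citet{FGHK} proved \ppad-hardness for mixed equilibria with \emph{discrete} subjective priors by a reduction from the \pcircuit problem of \citet{DFHM}, and we follow them in this choice of starting point. Their result reaches continuous values through a separate equivalence between the two models. It does not address \fixp, and they take membership from \citet{FGHLP}. Implementing purification by two staggered ramps is due to \citet{DFHM}, and a negated purification gate appears in \citet{ChenLi}.

\ppad-hardness is also known in two other models: independent common priors with a non-uniform tie-breaking rule \citep{ChenPeng}, and discrete correlated priors \citep{CCCPS}. For second-price auctions, \citet{Shimizu} obtains \fixp-hardness by building squares from sums and reciprocals. We go the other way and build sums from products.

\section{Model and Notation}\label{sec:model}

We use the model of \citet{FGHLP}. There are $n$ bidders and an explicitly given set $B\subseteq[0,1]$ of rational bids $0=b_0<b_1<\dots<b_m$. A highest bidder, chosen uniformly at random, receives the item and pays her bid. Bidder $i$ believes that the values of the bidders $j\ne i$ are independent, with continuous distribution functions $F_{i,j}$ on $[0,1]$.

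A \emph{strategy} is a non-decreasing, left-continuous map $\beta_i:[0,1]\to B$ with no overbidding, i.e., $\beta_i(v)\le v$. It is represented by its \emph{jump points} $\alpha_i(b)=\sup\{v:\beta_i(v)\le b\}$. Given the strategies of the others, let $H_i(b)$ be the probability, under the beliefs of bidder $i$, that she wins with bid $b$. Her utility at value $v$ is
\[
u_i(b;v)=(v-b)H_i(b).
\]

\begin{definition}
For $\eps\ge0$, a strategy profile is an \emph{$\eps$-Bayes-Nash equilibrium} ($\eps$-BNE) if $u_i(\beta_i(v);v)\ge u_i(b;v)-\eps$ for all $i$, all $v\in[0,1]$ and all $b\in B$. The problem \epsfpa asks for the jump points of an $\eps$-BNE, and \exactfpa is the case $\eps=0$.
\end{definition}

\paragraph{The Input Model} For \exactfpa, the $F_{i,j}$ are given by \emph{algebraic circuits}, which use rational constants and the operations $+,-,\times,/,\max,\min,\sqrt[k]{\cdot}$. For \epsfpa, they are \emph{polynomially computable} and \emph{polynomially continuous}. The first condition says that they can be evaluated at rational points in polynomial time. The second says that, for rational $\gamma>0$, arguments within distance $2^{-q}$ have images within distance $\gamma$, where $q$ is a fixed polynomial in the bit sizes of the instance and of $\gamma$. Piecewise constant densities with rational data fit both models.

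\paragraph{Further Notation} We write $\omega(\delta)=\max\{|F_{i,j}(x)-F_{i,j}(y)|: i\ne j,\ |x-y|\le\delta\}$. For $c\le d$ we let $\trunc_{[c,d]}(x)=\max\{c,\min\{d,x\}\}$, and we abbreviate $\trunc_{[0,1]}$ to $\trunc$.

\paragraph{The Classes PPAD and FIXP} An \emph{SL-reduction} is a polynomial-time reduction in which each coordinate of the recovered solution is an affine function, with efficiently computable rational coefficients, of one coordinate of the given solution. The class \fixp is closed under these reductions. We use the following two theorems.

\begin{theorem}[\citealp{EY}]\label{thm:EY}
Let $G$ range over continuous maps from a box with rational corners to itself.
\begin{enumerate}
\item[(a)] If $G$ is given by an algebraic circuit, then finding a fixed point of $G$ is in \fixp.
\item[(b)] If $G$ is polynomially computable and polynomially continuous, then finding a rational $x$ with $\|G(x)-x\|_\infty\le\delta$, for $\delta>0$ given in binary, is in \ppad.
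\end{enumerate}
Moreover, finding an exact Nash equilibrium of a three-player normal-form game with rational payoffs is \fixp-complete under SL-reductions.
\end{theorem}

An instance of \pcircuit consists of nodes and gates. Each gate involves three distinct nodes $u,v,w$, and each node is an output of exactly one gate. The task is to find labels $x_u\in\{0,1,\bot\}$ that satisfy all gates, which are of two types:
\begin{itemize}
\item \textsf{NOR}, with inputs $u,v$ and output $w$. If $x_u=x_v=0$, then $x_w=1$. If $x_u=1$ or $x_v=1$, then $x_w=0$.
\item \textsf{PURIFY}, with input $u$ and outputs $v,w$. At least one of $x_v,x_w$ is in $\{0,1\}$. If $x_u\in\{0,1\}$, then $x_v=x_w=x_u$.
\end{itemize}

\begin{theorem}[\citealp{DFHM}]\label{thm:pure}
\pcircuit is \ppad-complete.
\end{theorem}

\subsection{Outline}
Section~\ref{sec:H} records the basic properties of the functions $H_i$, which Section~\ref{sec:membership} uses to prove existence and membership. Section~\ref{sec:hardness} proves hardness and can be read independently.

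\section{Computation of the Winning Probabilities}\label{sec:H}

\begin{lemma}\label{lem:H}
The probability $H_i(b)$ is non-decreasing in $b$. It can be computed from the jump points in polynomial time or by a polynomial-size algebraic circuit, according to the input model. If all jump points move by at most $\delta$, then $u_i(b;v)$ changes by at most $n\omega(\delta)$ for every $v\in[0,1]$.
\end{lemma}

\begin{proof}
Let $P_{j,k}=F_{i,j}(\alpha_j(b_k))$ be the probability that $j$ bids at most $b_k$, and let $P_{j,-1}=0$. We use the standard device of breaking ties by independent uniform priorities in $[0,1]$. Conditioning on the priority $t$ of bidder $i$ gives
\[
H_i(b_k)=\int_0^1\prod_{j\ne i}\big((1-t)P_{j,k-1}+tP_{j,k}\big)\,dt.
\]
Each factor lies in $[0,1]$, is non-decreasing in $k$, and changes by at most $\omega(\delta)$ when the jump points move by at most $\delta$. This gives the first and last claims. For the second, expand the product as a polynomial in $t$ and integrate term by term.
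\end{proof}

\section{Existence and Membership in PPAD and FIXP}\label{sec:membership}

\begin{theorem}\label{thm:membership}
An exact equilibrium always exists, \exactfpa is in \fixp, and \epsfpa is in \ppad, even if $\eps>0$ is given in binary as part of the input.
\end{theorem}

\paragraph{The Brouwer Map} Let $\mathcal D$ be the box of all vectors $\theta$ with coordinates $\theta_{i,k}\in[b_{k+1},1]$, for every bidder $i$ and $0\le k<m$. Put $\theta_{i,m}=1$. In the profile $\beta^\theta$, bidder $i$ with value $v$ bids $b_k$ for the \emph{least} $k$ such that $v\le\theta_{i,k}$. This rule is non-decreasing, with jump points $\alpha_i(b_k)=\max_{\ell\le k}\theta_{i,\ell}$. It never overbids, because $k\ge1$ implies $v>\theta_{i,k-1}\ge b_k$.

With utilities taken against $\beta^\theta$, define for $k<m$
\[
E_{i,k}(v)=\max_{\ell>k}u_i(b_\ell;v)-u_i(b_k;v)
\qquad\text{and}\qquad
G(\theta)_{i,k}=\min\{1,\ \theta_{i,k}-E_{i,k}(\theta_{i,k})\}.
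\]
The function $E_{i,k}$ is a maximum of affine functions with slopes $H_i(b_\ell)-H_i(b_k)\in[0,1]$, so it is non-decreasing and $1$-Lipschitz. Also $E_{i,k}(b_{k+1})\le0$, since at that value $b_k$ has non-negative utility and no higher bid has positive utility. Hence $E_{i,k}(\theta_{i,k})\le\theta_{i,k}-b_{k+1}$, and $G$ maps $\mathcal D$ to itself.

\begin{lemma}\label{lem:fixed}
Let $\delta\ge0$ and $\theta'=G(\theta)$. If $\|\theta'-\theta\|_\infty\le\delta$, then $\beta^{\theta'}$ is an $\eps$-BNE for $\eps=2(m+1)\delta+2n\omega(\delta)$.
\end{lemma}

\begin{proof}
Fix a bidder, drop her index, and take utilities against $\beta^\theta$ for now. For $k<m$ we have $E_k(\theta_k)\le\theta_k-\theta'_k$, with equality if $\theta'_k<1$. As $E_k$ is non-decreasing and $1$-Lipschitz, every $v\in[0,1]$ satisfies
\[
v\le\theta'_k\implies E_k(v)\le2\delta,
\qquad\qquad
v>\theta'_k\implies E_k(v)\ge-2\delta.
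\]
Fix $v$, let $b_k$ be her bid under $\beta^{\theta'}$, and put $U_\ell=\max_{r\ge\ell}u(b_r;v)$. The second implication gives $U_\ell\le U_{\ell+1}+2\delta$ for all $\ell<k$. The first gives $U_k\le u(b_k;v)+2\delta$, which is trivial if $k=m$. So $b_k$ is within $2(m+1)\delta$ of the best utility $U_0$. Finally, switching the opponents from $\beta^\theta$ to $\beta^{\theta'}$ changes each utility by at most $n\omega(\delta)$, by Lemma~\ref{lem:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:membership}]
By Lemma~\ref{lem:H}, moving $\theta$ by at most $\delta$ moves $G(\theta)$ by at most $2\delta+2n\omega(\delta)$. So $G$ is continuous and has a fixed point by Brouwer's theorem. Every fixed point is an exact equilibrium, by Lemma~\ref{lem:fixed} with $\delta=0$.

In the exact model, Lemma~\ref{lem:H} provides an algebraic circuit for $G$. For each $i$ and $k$, append a coordinate in $[0,1]$ that is mapped to $\max_{\ell\le k}\theta_{i,\ell}$. The jump points of an equilibrium are then coordinates of any fixed point, and Theorem~\ref{thm:EY}(a) applies.

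In the approximate model, $G$ is polynomially computable by Lemma~\ref{lem:H} and polynomially continuous by the bound above. Choose $\delta>0$ of polynomial bit size with $2(m+1)\delta+2n\omega(\delta)\le\eps$, and apply Theorem~\ref{thm:EY}(b) and Lemma~\ref{lem:fixed}.
\end{proof}

\section{Computational Hardness}\label{sec:hardness}

We now prove the matching lower bounds. They hold under both of the following restrictions:
\begin{itemize}
\item $B$ is any fixed bidding space whose elements below $4/5$ are exactly $0,1/5,2/5,3/5$;
\item every prior has a piecewise constant density with at most three non-zero pieces.
\end{itemize}
Combined with Theorem~\ref{thm:membership}, they give the main theorems.

\begin{theorem}\label{thm:ppad}
For every rational $\eps\in(0,1/1000]$, the problem \epsfpa is \ppad-complete.
\end{theorem}

\begin{theorem}\label{thm:fixp}
\exactfpa is \fixp-complete under SL-reductions.
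\end{theorem}

Both reductions pass through one intermediate problem. We prove it hard in Section~\ref{sec:product} and simulate it by an auction in Section~\ref{sec:reduction}.

\subsection{The Product System Problem}\label{sec:product}

A \emph{ramp} is a function $z\mapsto\trunc_{[c,d]}(\lambda z+\mu)$ on $\R$ with rational parameters. Constants, affine functions of a ramp, and compositions of ramps are all ramps.

\begin{definition}
A \emph{product system} has variables $z_1,\dots,z_r$, where $r\ge2$, and for each $i$ one equation
\[
z_i=\varphi_i(z_{j(i)})\cdot\psi_i(z_{k(i)}).
\]
Here $j(i)\ne k(i)$, and $\varphi_i,\psi_i$ are non-increasing ramps with values in $[1,2]$. A \emph{$\delta$-solution} is a vector $z\in\R^r$ that satisfies each equation up to an additive error of $\delta$. It is \emph{exact} if $\delta=0$.
\end{definition}

A variable may occur on both sides of its own equation. When a factor is constant, we leave its argument unspecified.

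\begin{proposition}\label{prop:ppad}
Finding a $1/2$-solution of a product system is \ppad-hard.
\end{proposition}

\begin{proof}
We reduce from \pcircuit, with a variable $z_u$ for each node $u$. Read a number as the label $0$ if it is at most $5/2$, as $1$ if it is at least $7/2$, and as $\bot$ otherwise. In a $1/2$-solution, a right-hand side of at most $2$ forces the label $0$, and a right-hand side of $4$ forces the label $1$.

Let $L$ and $R$ be the ramps that fall from $2$ to $1$ on $[5/2,3]$ and on $[3,7/2]$, respectively. Both equal $2$ on label $0$, and both equal $1$ on label $1$. Therefore the equation
\[
z_w=L(z_u)\cdot L(z_v)
\]
enforces a \textsf{NOR} gate. For a \textsf{PURIFY} gate, take a new variable $y$ and the equations
\[
y=2\cdot L(z_u),\qquad z_v=2\cdot L(y),\qquad z_w=2\cdot R(y).
\]
Each equation negates a label in $\{0,1\}$, so such a label is copied from $u$ to both $v$ and $w$. Moreover, $v$ has label $0$ if $y\ge3$, and $w$ has label $1$ if $y\le3$.
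\end{proof}

\begin{proposition}\label{prop:fixp}
Finding an exact solution of a product system is \fixp-hard under SL-reductions.
\end{proposition}

\begin{proof}
We write the equilibrium conditions of a three-player game as truncated quadratic equations, and then express these by products.

\paragraph{From games to quadratic equations} This is a standard complementarity formulation. Let $U_{i,s}(x)$ be the expected payoff of player $i$ for her pure strategy $s$, viewed as a quadratic polynomial in the probabilities $x_{i',s'}$. Scale the payoffs down and add the constant $1/2$ to each polynomial, so that $0<U_{i,s}<1$ on the whole unit cube. This preserves best responses. Consider the equations
\[
x_{i,s}=\trunc\big(x_{i,s}+U_{i,s}(x)-\lambda_i\big),
\qquad
\lambda_i=\trunc\Big(\lambda_i+\sum_s x_{i,s}-1\Big).
\]
Note that $t=\trunc(t+c)$ forces $t=1$ if $c>0$, and $t=0$ if $c<0$. So $\sum_sx_{i,s}>1$ would give $\lambda_i=1$, and then $x_{i,s}=0$ for all $s$. Likewise, $\sum_sx_{i,s}<1$ would give $\lambda_i=0$, and then $x_{i,s}=1$ for all $s$. Both are absurd, so $\sum_sx_{i,s}=1$. If $x_{i,s}>0$, then every $s'\ne s$ has $x_{i,s'}<1$, and thus $U_{i,s}(x)\ge\lambda_i\ge U_{i,s'}(x)$. So $x$ is a Nash equilibrium. By Theorem~\ref{thm:EY}, it now suffices to simulate any system
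\begin{equation}\label{eq:quadratic}
x_a=\trunc\big(Q_a(x_1,\dots,x_d)\big),\qquad a=1,\dots,d,
\end{equation}
where the $Q_a$ are rational polynomials of degree at most two.

\paragraph{Increasing ramps} In an exact solution of a product system, every variable $z$ lies in $[1,4]$. A new variable with equation $z'=1\cdot\trunc_{[1,2]}((7-z)/3)$ therefore satisfies $z=7-3z'$. This turns a non-decreasing ramp of $z$ into a non-increasing ramp of $z'$, and doing it twice gives an affine copy of $z$ with the original orientation. So we may use arbitrary ramps with values in $[1,2]$ as factors, and the two factors may have the same argument.

\paragraph{Addition} Call a ramp of a variable a \emph{signal} if it takes values in $[0,1]$. Given signals $x$ and $y$, introduce three variables with the equations on the left:
\begin{align*}
w_1&=(1+x)\cdot\trunc_{[1,2]}(3-w_1) &&\implies& 3-w_1&=3/(2+x),\\
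w_2&=(1+y)\cdot\trunc_{[1,2]}(3-w_1) &&\implies& 1+w_2/3&=(3+x+y)/(2+x),\\
w_3&=(1+x/2)\cdot\trunc_{[1,2]}(1+w_2/3) &&\implies& w_3&=(3+x+y)/2.
\end{align*}
The values on the right solve these equations, since the first two fractions lie in $[1,2]$. They are the only solution, because the right-hand side of the first equation is non-increasing in $w_1$. Hence the signal $\trunc(2w_3-3)$ equals $x+y$ whenever $x+y\le1$.

\paragraph{Quadratic polynomials} Introduce variables $z_1,\dots,z_d$, whose equations are given below, and the signals $x_a=\trunc(2-z_a)$. For all $a\le b$, add a variable with equation $z_{ab}=(1+x_a)(1+x_b)$. The signal $\trunc((z_{ab}-1)/3)$ then equals $(x_a+x_b+x_ax_b)/3$. Consequently each $Q_a(x)$ can be written as $c_0+\sum_{\ell\ge1}c_\ell\sigma_\ell$ with signals $\sigma_\ell$. Replacing $\sigma_\ell$ by $1-\sigma_\ell$ where needed, we may assume that $c_\ell\ge0$ for $\ell\ge1$.

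Let $C=1+\sum_{\ell\ge1}c_\ell$. The signals $c_\ell\sigma_\ell/C$ sum to at most $1$, so repeated addition produces a signal $S$ with $Q_a(x)=c_0+CS$. We give $z_a$ the equation
\[
z_a=1\cdot\big(2-\trunc(c_0+CS)\big).
\]
The system is built in polynomial time, and in each of its exact solutions the numbers $x_a=2-z_a$ solve~\eqref{eq:quadratic}. This is an SL-reduction.
\end{proof}

\subsection{Reduction to BNE-FPA}\label{sec:reduction}

We multiply all values and bids by $5$. Values now lie in $[0,5]$, and the bids are $0,1,2,3$ and possibly some that are at least $4$. An $\eps$-BNE becomes an $\eta$-BNE with $\eta=5\eps$.

\paragraph{The Gadget} Given a product system, create for each variable $z_i$ a \emph{multiplier} $M_i$ and an \emph{inverter} $I_i$, so that $n=2r\ge4$. Their priors are as follows.
\begin{itemize}
\item The distribution function of $I_i$ for the value of $M_i$ interpolates linearly between the points
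\[
(0,0),\quad(1,\tfrac17),\quad(3,\tfrac17),\quad(\tfrac{13}4,\tfrac12),\quad(5,1).
\]
Thus it has mass $1/7$ on $[0,1]$ and the rest on $[3,5]$, and it equals $(2v-3)/7$ on $[13/4,5]$.
\item The distribution function $F$ of $M_i$ for the value of $I_{j(i)}$ has $F(2)=0$, $F(3)=1$ and
\[
F(v)=\frac{\varphi_i(33-12v)-1}{2}\qquad\text{for }v\in[\tfrac94,\tfrac{11}4],
\]
and it is linear on $[2,9/4]$ and on $[11/4,3]$. It is non-decreasing because $\varphi_i$ is non-increasing with values in $[1,2]$. Her prior for $I_{k(i)}$ is defined in the same way from $\psi_i$.
\item Every other prior is uniform on $[0,1]$. Since there is no overbidding, the bidder concerned is believed to bid $0$ with probability one.
\end{itemize}
Each of these densities is piecewise constant with at most three non-zero pieces.

\begin{lemma}\label{lem:gadget}
Let $0\le\eta\le1/200$. In every $\eta$-BNE, the numbers $z_i=33-12\,\alpha_{I_i}(1)$ form a $96\eta$-solution of the product system.
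\end{lemma}

\begin{proof}
Write $s_i=\alpha_{I_i}(1)$ and $a_i=\alpha_{M_i}(2)$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose that a bidder uses only the bids $b$ and $b+1$ on $[c,d]$, and that $g(v)=u(b+1;v)-u(b;v)$ satisfies $g(c)<-\eta$ and $g(d)>\eta$. Then $c<\alpha(b)<d$ and $|g(\alpha(b))|\le\eta$.
\end{itemize}
Indeed, $g$ is continuous, so she bids $b$ near $c$ and $b+1$ near $d$. Just left of $\alpha(b)$ she bids $b$, so $g\le\eta$ there. Just right of it she bids $b+1$, so $g\ge-\eta$ there.

Each of the following steps is proved for all $i$ before the next one begins. In each step, $H$ and $u$ refer to the bidder under discussion.

\paragraph{Step 1: Inverters bid 1 or 2 on $[2,3)$} Let $P\ge1/7$ be the probability that $M_i$ bids $0$, as seen by $I_i$. Then $H(0)=P/n\le P/4$ and $H(1)\ge P$. For $v\ge2$ we get
\[
u(1;v)-u(0;v)\ge P\,(v-1-v/4)\ge1/14>\eta.
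\]
This excludes the bid $0$, and bids above $2$ would be overbids.

\paragraph{Step 2: Multipliers bid 2 or 3 on $[3,5]$} By Step~1, $M_i$ believes that $I_{j(i)}$ and $I_{k(i)}$ bid $1$ with some probabilities $p$ and $q$, and bid $2$ otherwise. Hence $H(0)=0$, $H(1)=pq/3$, $H(b)=1$ for $b\ge3$, and $H(2)$ equals
\begin{equation}\label{eq:h}
h_i=pq+\frac{p(1-q)+q(1-p)}2+\frac{(1-p)(1-q)}3=\frac{3+(1+2p)(1+2q)}{12}.
\end{equation}
For $v\ge3$ we have $u(2;v)-u(0;v)\ge h_i\ge1/3$ and
\[
u(2;v)-u(1;v)\ge h_i-\frac{2pq}3=\frac13+\frac{p+q-2pq}6\ge\frac13.
\]
Also $u(3;v)-u(b;v)\ge1$ for $b\ge4$. So she uses only the bids $2$ and $3$ on $[3,5]$, and
\begin{equation}\label{eq:gM}
u(3;v)-u(2;v)=(v-2)(1-h_i)-1.
\end{equation}
At $v=17/5$ this is at most $-1/15<-\eta$. Therefore $17/5\le a_i\le5$.

\paragraph{Step 3: The jump point of an inverter} By Step~2, $I_i$ believes that $M_i$ bids $0$ with probability $1/7$, never bids $1$, and bids $2$ with probability $(2a_i-3)/7-1/7=2(a_i-2)/7$. Hence $H(1)=1/7$ and $H(2)=1/7+(a_i-2)/7$, which gives
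\[
u(2;v)-u(1;v)=\frac{(a_i-2)(v-2)-1}7.
\]
Since $7/5\le a_i-2\le3$, this is at most $-1/28<-\eta$ at $v=9/4$, and at least $1/140>\eta$ at $v=11/4$. By Step~1 and $(*)$, we get $9/4<s_i<11/4$ and
\begin{equation}\label{eq:I}
|(a_i-2)(s_i-2)-1|\le7\eta.
\end{equation}

\paragraph{Step 4: The jump point of a multiplier} As $s_{j(i)}$ and $s_{k(i)}$ lie in $[9/4,11/4]$, the priors of $M_i$ give $1+2p=\varphi_i(z_{j(i)})$ and $1+2q=\psi_i(z_{k(i)})$. So~\eqref{eq:h} becomes
\begin{equation}\label{eq:prod}
12h_i-3=\varphi_i(z_{j(i)})\,\psi_i(z_{k(i)}).
\end{equation}
In particular $h_i\le7/12$, so~\eqref{eq:gM} is at least $1/4>\eta$ at $v=5$. Applying $(*)$ on $[17/5,5]$ yields
\begin{equation}\label{eq:M}
|(a_i-2)(1-h_i)-1|\le\eta.
\end{equation}

Since $a_i-2\ge1$, inequalities~\eqref{eq:I} and~\eqref{eq:M} imply $|s_i-(3-h_i)|\le8\eta$. Equivalently, $|z_i-(12h_i-3)|\le96\eta$, and~\eqref{eq:prod} completes the proof.
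\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ppad} and~\ref{thm:fixp}]
Membership is Theorem~\ref{thm:membership}. The auction above is built in polynomial time. On the original scale, Lemma~\ref{lem:gadget} says that for $\eps\le1/1000$ every $\eps$-BNE gives a $480\eps$-solution, namely $z_i=33-60\,\alpha_{I_i}(1/5)$. As $480\eps\le1/2$, Proposition~\ref{prop:ppad} gives \ppad-hardness. For $\eps=0$ the same formula is an SL-reduction, and Proposition~\ref{prop:fixp} gives \fixp-hardness.
\end{proof}

As in the original paper, hardness extends to longer uniform grids of bids, such as all multiples of a cent up to some amount. Take the grid step as the unit and keep the same priors. They are supported on $[0,5]$, so any $\eta$-BNE, restricted to values in $[0,5]$, is an $\eta$-BNE of the auction above.

\section{Conclusion and Future Directions}

Two indifference conditions account for the hardness of both approximate and exact equilibria in first-price auctions with subjective priors. Like the original proof, ours depends on subjectivity: it lets each bidder ignore all but one or two competitors, and it lets different multipliers read the same jump point through different ramps. It therefore does not settle the question of \citet{FGHLP} about independent common priors with uniform tie-breaking. It would be interesting to know whether product systems can be simulated in that setting, with an error that shrinks with the number of bidders.

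\end{document}
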